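\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Mixed $A_p$-$A_r$ inequalities]
{Mixed $A_p$-$A_r$ inequalities without sparse families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of A. Lerner's mixed $A_p$-$A_r$ inequalities for
maximal singular integrals, square functions and the vector-valued maximal
function. The weighted integral is written as a telescoping sum over dyadic
cubes, and this sum is estimated by one interchange of summation and
integration. No sparse family is constructed, and neither iteration nor
duality is used. The operators enter only through their size, smoothness
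and unweighted weak type $(1,1)$. The $A_2$ theorem is a special case.
\end{abstract}

\maketitle

\section{Introduction}
For a cube $Q\subset\R^n$, write $\av{g}_Q=\frac1{|Q|}\int_Qg$. If $w$ is a
weight and $1<p,r<\infty$, put
$$A_p(w;Q)=\av{w}_Q\av{w^{-\frac1{p-1}}}_Q^{p-1}$$
and, with the supremum over all cubes,
$$\|w\|_{(A_p)^\alpha(A_r)^\beta}=\sup_QA_p(w;Q)^\alpha A_r(w;Q)^\beta.$$

By T. Hyt\"onen's $A_2$ theorem \cite{H}, the norm of a Calder\'on-Zygmund
operator on $L^p(w)$, $p\ge2$, is at most a multiple of $\sup_QA_p(w;Q)$.
A.~Lerner \cite{L1} found that a part of $A_p(w;Q)$ can be traded, inside the
supremum, for the smaller quantity $A_r(w;Q)$ with any finite $r\ge p$. His
proof combines Haar shift representations, the local mean oscillation
decomposition, and a duality argument for sparse sums adapted from
\cite{CMP}. It covers the Hilbert, Riesz and Beurling transforms and smooth
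odd convolution kernels on the line. General Calder\'on-Zygmund operators were
treated in \cite{L2}, and A. Lerner and K. Moen \cite{LM} reached $r=\infty$.

The reduction to sparse sums was later shortened by M. Lacey \cite{La}, and
then in \cite{HRT,L3,LO,LLO}. The simplest earlier proof that we know consists
of this reduction followed by the duality argument. The reduction selects
stopping cubes inside a given cube and repeats the selection in each of them.
The same recursion is used in current work, for example in \cite{L4}.

In this paper we prove the results of \cite{L1} without either of these two
stages. Below, $T^*$ is the maximal truncation of an arbitrary
Calder\'on-Zygmund operator $T$ (see Section 2.1). All the kernels
considered in \cite{L1} are included.

\begin{theorem}[\cite{L1,L2}]\label{cz}
If $2\le p\le r<\infty$, then
$$\|T^*\|_{L^p(w)}\le
c(T,p,r,n)\|w\|_{(A_p)^{\frac1{p-1}}(A_r)^{1-\frac1{p-1}}}.$$
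\end{theorem}

Next, let $S$ be the dyadic square function or M. Wilson's intrinsic square
function. The latter majorizes the usual area integrals and $g$-functions
pointwise \cite{W}, so these are covered as well.

\begin{theorem}[\cite{L1}]\label{lp}
If $3\le p\le r<\infty$, then
$$\|S\|_{L^p(w)}\le
c(S,p,r,n)\|w\|_{(A_p)^{\frac1{p-1}}(A_r)^{\frac12-\frac1{p-1}}}.$$
\end{theorem}

The idea, in the case of $T^*$, is as follows. We majorize $T^*f$ by a running
maximum $F$ over dyadic scales and telescope: $F^p=\sum_Qd_Q\chi_Q$ with
$d_Q\ge0$. Then $\int F^pw=\sum_Qd_Q\av{w}_Q|Q|$. In this sum \emph{every}
$|Q|$ may be replaced by the measure of a large subset $E_Q\subset Q$ on which
the weak type estimates hold pointwise. The sets $E_Q$ overlap, but this does
no harm, because at each point the increments $d_Q$ telescope again.

The devices combined here have well-known origins. Passing to large subsets and
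applying Fubini's theorem comes from the duality proofs of Fefferman and Stein
\cite{FS2}, Coifman, Meyer and Stein \cite{CMS}, and Frazier and Jawerth
\cite{FJ}. Telescoping a power of an increasing process and closing the
estimate by H\"older's inequality is familiar from the Garsia-Neveu lemma
\cite{G}. The truncations in Section 2 are variants of those in \cite{La,L3},
and the operator-free form of Theorem~\ref{key} is in the spirit of \cite{LLO}.
Our contribution is the observation that together they give the sharp weighted
bounds directly. We have not found this argument in the literature.

In Section 4 we recover the abstract theorem \cite[Theorem 3.1]{L1} and compare
our proof with the sparse one. As in \cite{L1}, the constants grow with $r$,
and we make no claim about $r=\infty$.

\section{Preliminaries}
Let $\D$ be the standard grid of half-open dyadic cubes. We write $\ell(Q)$ for
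the side length of $Q$, $\widehat Q$ for its dyadic parent, and $\gamma Q$ for
its concentric dilate. The sign $\subset$ allows equality, and $M$ is the
Hardy-Littlewood maximal operator. Given non-negative numbers
$\{m_Q\}_{Q\in\D}$, set
$$m(x)=\sup_{Q\in\D:\,x\in Q}m_Q.$$
For each operator, $m_Q$ will be the contribution of the scales above
$\ell(Q)$. In Sections 2.1 and 2.2 we assume that $f\in L^1(\R^n)$ and
$$P,Q\in\D,\qquad x\in P\subset Q.$$

\subsection{Singular integrals}
A Calder\'on-Zygmund operator is an $L^2$ bounded operator whose kernel
satisfies $|K(x,y)|\le C|x-y|^{-n}$ and, for some $\eta>0$,
$$|K(x,y)-K(z,y)|+|K(y,x)-K(y,z)|\le\frac{C|x-z|^\eta}{|x-y|^{n+\eta}}$$
whenever $|x-y|>2|x-z|$. Put
$$T_{\e,\delta}f(x)=\int_{\e<|x-y|<\delta}K(x,y)f(y)\,dy,\qquad
T^*f=\sup_{0<\e<\delta<\infty}|T_{\e,\delta}f|.$$
It is classical that $T^*$ and $M$ map $L^1(\R^n)$ boundedly into
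$L^{1,\infty}(\R^n)$ \cite[Chapters 2 and 5]{D}. We also use the standard
estimate
\begin{equation}\label{smooth}
|T_{\e,\delta}g(z)-T_{\e,\delta}g(x)|\le cMg(x)\qquad(|x-z|\le\sqrt n\,\e).
\end{equation}
Indeed, the difference of the two truncated kernels is $O(\e^{-n})$ if
$|x-y|\le2\sqrt n\,\e$. For the remaining $y$, it is
$O(\e^\eta|x-y|^{-n-\eta})$ if $|x-y|<\delta/2$, it is $O(\delta^{-n})$ if
$\delta/2\le|x-y|\le2\delta$, and it vanishes otherwise.

Define
$$m_Q=\sup\{|T_{\e,\delta}f(z)|:\ z\in Q,\ \ell(Q)\le\e<\delta\}.$$
Then $T^*f\le m$ and $m_Q\le C\|f\|_{L^1}/|Q|$. Split each integral in the
definition of $m_P$ at the radius $\ell(Q)$. The outer part is at most $m_Q$ in
modulus. The inner part depends only on $f\chi_{3Q}$, and (\ref{smooth})
applies to it. Hence
\begin{equation}\label{locT}
m_P\le m_Q+(T^*+cM)(f\chi_{3Q})(x).
\end{equation}

\subsection{Littlewood-Paley operators}
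The dyadic square function is $S_df=m^{1/2}$, where
$$m_Q=\sum_{R\in\D:\,R\supset Q}|\av{f}_R-\av{f}_{\widehat R}|^2.$$
It is of weak type $(1,1)$ \cite{B}. Clearly $m_Q\le c(\|f\|_{L^1}/|Q|)^2$.
Every cube $R$ occurring in $m_P-m_Q$ has $x\in R$ and $\widehat R\subset Q$, so
\begin{equation}\label{locS}
m_P\le m_Q+S_d(f\chi_Q)(x)^2.
\end{equation}

For $0<\alpha\le1$, let $A_\alpha f(y,t)=\sup_\varphi|f*\varphi_t(y)|$. Here
$\varphi_t=t^{-n}\varphi(\cdot/t)$, and $\varphi$ runs over the functions with
mean zero, support in the unit ball, and $\alpha$-H\"older seminorm at most
one. The intrinsic square function
$$G_\alpha f(z)=\Big(\iint_{|y-z|<t}A_\alpha f(y,t)^2\,
\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}$$
is of weak type $(1,1)$ \cite{W}. In this case take
$$m_Q=\sup_{z\in Q}\iint_{|y-z|<t,\ t\ge\ell(Q)}A_\alpha f(y,t)^2\,
\frac{dy\,dt}{t^{n+1}}.$$
Then $G_\alpha f\le m^{1/2}$. Also $m_Q\le c(\|f\|_{L^1}/|Q|)^2$, because
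$|\varphi|\le1$.

Let $b=1+\sqrt n$. If $z\in P$, $|y-z|<t$ and $\ell(P)\le t<\ell(Q)$, then
$|y-x|<bt$ and $B(y,t)\subset5Q$. Since $b^{-\alpha}\varphi(b\,\cdot)$ is
admissible together with $\varphi$, for such $(y,t)$ we have
$A_\alpha f(y,t)\le b^{n+\alpha}A_\alpha(f\chi_{5Q})(y,bt)$. Splitting the
integral in $m_P$ at $t=\ell(Q)$ and changing $bt$ to $t$, we get
\begin{equation}\label{locG}
m_P\le m_Q+cG_\alpha(f\chi_{5Q})(x)^2.
\end{equation}

\subsection{A weighted maximal operator}
Let $1<p<\infty$, and suppose that $w$ and $\sigma=w^{-\frac1{p-1}}$ are
locally integrable. As in \cite{CF,CMP,L1}, we compare Lebesgue averages with
averages relative to $\sigma$. It is convenient to use the modified maximal
function of \cite{NTV},
$$Nf(x)=\sup_{R\ni x}\frac1{\sigma(3R)}\int_R|f|,$$
where $R$ runs over open cubes. Trivially $Nf\le\|f/\sigma\|_{L^\infty}$. Any
finite family of cubes is covered by the triples of a disjoint subfamily, so
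$\sigma(\{Nf>t\})\le t^{-1}\|f/\sigma\|_{L^1(\sigma)}$. Since
$\sigma^pw=\sigma$, Marcinkiewicz interpolation gives
\begin{equation}\label{max}
\|\sigma Nf\|_{L^p(w)}=\|Nf\|_{L^p(\sigma)}
\le c_p\|f/\sigma\|_{L^p(\sigma)}=c_p\|f\|_{L^p(w)}.
\end{equation}

\section{Proof of Theorems \ref{cz} and \ref{lp}}
Both theorems follow from one statement about the numbers $m_Q$.

\begin{theorem}\label{key}
Let $\nu,\gamma\ge1$, $a>0$ and $f\in L^1_{\rm loc}(\R^n)$. Let
$\{m_Q\}_{Q\in\D}$ be non-negative numbers tending to zero as
$\ell(Q)\to\infty$. Assume that for every $Q\in\D$,
\begin{equation}\label{cond}
\Big|\Big\{x\in Q:\sup_{P\in\D:\,x\in P\subset Q}m_P>
m_Q+a\av{|f|}_{\gamma Q}^\nu\Big\}\Big|\le\frac{|Q|}{2^{n+1}}.
\end{equation}
If $\nu+1\le p\le r<\infty$, then, with $c=c(a,p,r,\nu,\gamma,n)$,
\begin{equation}\label{ineq}
\|m^{1/\nu}\|_{L^p(w)}\le
c\|w\|_{(A_p)^{\frac1{p-1}}(A_r)^{\frac1\nu-\frac1{p-1}}}\|f\|_{L^p(w)}.
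\end{equation}
\end{theorem}

Each of (\ref{locT}), (\ref{locS}) and (\ref{locG}) has the form
$m_P\le m_Q+V(f\chi_{\gamma Q})(x)^\nu$ with $V$ of weak type $(1,1)$, where
$\nu=1$ for $T^*$ and $\nu=2$ for $S$. The set in (\ref{cond}) therefore has
measure at most $\|V\|_{L^1\to L^{1,\infty}}a^{-1/\nu}|\gamma Q|$, and
(\ref{cond}) holds with a large $a$ independent of $f$. Thus Theorem \ref{key}
gives Theorems \ref{cz} and \ref{lp} for $f\in L^1\cap L^p(w)$. For a general
$f\in L^p(w)$, apply this to $f_j=f\chi_{B(0,j)}$ and use Fatou's lemma,
noting that $T^*f\le\liminf T^*f_j$ and $Sf\le\liminf Sf_j$.

\begin{proof}[Proof of Theorem \ref{key}]
Let $W$ be the mixed constant of $w$ in (\ref{ineq}), which we may assume to be
finite. Put
$$s=p/\nu,\qquad \sigma=w^{-\frac1{p-1}},\qquad \rho=w^{-\frac1{r-1}}.$$

Fix $k\ge1$ and a dyadic cube $Q_0$ of side $2^k$ with a vertex at the origin.
Let $\F$ be the finite family of all dyadic $Q\subsetneq Q_0$ with
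$\ell(Q)\ge2^{-k}$. Define
$$F_Q=\max_{R\in\D:\,Q\subset R\subset Q_0}(m_R-m_{Q_0}),\qquad
F=\max_{Q\in\F}F_Q\chi_Q.$$
Then $F_{Q_0}=0$, and $d_Q=F_Q^s-F_{\widehat Q}^s\ge0$ for $Q\in\F$. By
telescoping,
\begin{equation}\label{tel}
\sum_{P\in\F:\,x\in P\subset Q}d_P=F(x)^s-F_{\widehat Q}^s\qquad(x\in Q\in\F).
\end{equation}
In particular, $F^s=\sum_{P\in\F}d_P\chi_P$.

For each $Q\in\F$, let $E_Q$ be the set of those $x\in Q$ for which
\begin{enumerate}
\item[(i)] $F(x)\le F_{\widehat Q}+a\av{|f|}_{\gamma\widehat Q}^\nu$;
\item[(ii)] $\av{w}_P\le8\av{w}_Q$ for all dyadic $P$ with $x\in P\subset Q$;
\item[(iii)] $\rho(x)\le8\av{\rho}_Q$.
\end{enumerate}
By (\ref{cond}) applied to $\widehat Q$, condition (i) fails on a set of
measure at most $|Q|/2$. Each of (ii) and (iii) fails on a set of measure at
most $|Q|/8$, by the weak type of the dyadic maximal operator and by
Chebyshev's inequality, respectively. Hence $|E_Q|\ge|Q|/4$, and
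\begin{equation}\label{fub}
\int F^sw=\sum_{P\in\F}d_P\av{w}_P|P|
\le4\int\sum_{P\in\F}d_P\av{w}_P\chi_{E_P}(x)\,dx.
\end{equation}

Fix a point $x$ at which the last integrand is not zero, ignoring the null set
of boundaries of dyadic cubes. Let $Q\in\F$ be the largest cube with
$x\in E_Q$. By (ii), (\ref{tel}) and (i),
\begin{equation}\label{point}
\begin{split}
\sum_{P\in\F}d_P\av{w}_P\chi_{E_P}(x)
&\le8\av{w}_Q\big(F(x)^s-F_{\widehat Q}^s\big)\\
&\le8sa\,F(x)^{s-1}\av{w}_Q\av{|f|}_{\gamma\widehat Q}^\nu.
\end{split}
\end{equation}
Set $R=3\gamma\widehat Q$, so that $Q\subset R$ and $|R|=(6\gamma)^n|Q|$. Then
$$\av{w}_Q\le c\av{w}_R,\qquad
\av{|f|}_{\gamma\widehat Q}\le3^n\av{\sigma}_RNf(x),\qquad
1\le c\av{\rho}_R^{r-1}w(x),$$
the last inequality by (iii). Multiply these after raising them to the powers
$1$, $\nu$ and $\theta=1-\frac\nu{p-1}\ge0$. Since $w^\theta=\sigma^\nu w$ and
$$\av{w}_R\av{\sigma}_R^\nu\av{\rho}_R^{(r-1)\theta}
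=A_p(w;R)^{\frac\nu{p-1}}A_r(w;R)^\theta\le W^\nu,$$
the result is
\begin{equation}\label{weight}
\av{w}_Q\av{|f|}_{\gamma\widehat Q}^\nu\le
cW^\nu\big(\sigma(x)Nf(x)\big)^\nu w(x).
\end{equation}

Now (\ref{fub})--(\ref{weight}), H\"older's inequality and (\ref{max}) give
$$\int F^sw\le cW^\nu\int F^{s-1}(\sigma Nf)^\nu w
\le cW^\nu\Big(\int F^sw\Big)^{1-\frac1s}\|f\|_{L^p(w)}^\nu.$$
As $F$ is bounded and supported in $Q_0$, the left-hand side is finite, and so
$$\int F^sw\le cW^p\|f\|_{L^p(w)}^p.$$
Let $k\to\infty$, keeping $Q_0$ in a fixed orthant. Since $m_{Q_0}\to0$, we
have $F\to m$ pointwise on that orthant. Fatou's lemma and summation over the
$2^n$ orthants yield (\ref{ineq}).
\end{proof}

\begin{remark}\label{vv}
The vector-valued inequality of \cite{L1} follows in the same way. Let
$1<q<\infty$, $f=\{f_i\}$, $|f|=(\sum_i|f_i|^q)^{1/q}$ and
$\overline M_qf=(\sum_i(Mf_i)^q)^{1/q}$. We may assume that $|f|\in L^1$. With
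$R$ running over all cubes, take
$$m_Q=\sum_i\sup\{\av{|f_i|}_R^q:\ R\cap Q\ne\emptyset,\ \ell(R)\ge\ell(Q)\}.$$
Then $\overline M_qf\le m^{1/q}$, and $m_Q\le(\int|f|/|Q|)^q$ by Minkowski's
inequality. Let $x\in P\subset Q$. A cube $R$ meeting $P$ with
$\ell(P)\le\ell(R)<\ell(Q)$ satisfies $R\subset3Q$ and $x\in3R$, whence
$$m_P\le m_Q+3^{nq}\,\overline M_q(f\chi_{3Q})(x)^q.$$
Since $\|\overline M_qf\|_{L^{1,\infty}}\le c\int|f|$ by \cite{FS1},
Theorem~\ref{key} applies with $\nu=q$. For $q+1\le p\le r<\infty$ it gives
$$\|\overline M_qf\|_{L^p(w)}\le
c\|w\|_{(A_p)^{\frac1{p-1}}(A_r)^{\frac1q-\frac1{p-1}}}
\big\||f|\big\|_{L^p(w)}.$$
\end{remark}

\section{An example and a comparison}
\subsection{Functions with small local mean oscillation}
Let $g^*$ be the non-increasing rearrangement of $g$, and let
$$\omega_\lambda(g;Q)=\inf_{b\in\R}\big((g-b)\chi_Q\big)^*(\lambda|Q|).$$
We take $\lambda=2^{-n-2}$, the value required in \cite{L1}. Suppose that
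$g\ge0$ is finite a.e., that $g^*(+\infty)=0$, and that
$$\omega_\lambda(g;Q)\le a\av{|f|}_{\gamma Q}^\nu\qquad(Q\in\D).$$
We claim that (\ref{ineq}) holds with $g$ in place of $m$. For $g=|Tf|^\nu$,
with $T$ any sublinear operator, this is \cite[Theorem 3.1]{L1}.

Let $m_Q$ be a median of $g$ on $Q$, so that each of the inequalities
$g\ge m_Q$ and $g\le m_Q$ holds on at least half of $Q$. Then $m$ is a median
maximal function, and the facts we need about it are standard (compare
\cite[Section 1]{CLR}). We have $0\le m_Q\le g^*(|Q|/4)\to0$ as
$\ell(Q)\to\infty$. The Lebesgue density theorem, applied to the sets
$\{g>t\}$ with $t$ rational, shows that $g\le m$ a.e.

If $|g-b|\le t$ on $Q$ outside a set of measure at most $\lambda|Q|$, then
$|m_Q-b|\le t$. Therefore the set
$$B=\{x\in Q:\ g(x)>m_Q+2\omega_\lambda(g;Q)\}$$
has measure at most $\lambda|Q|$. Every dyadic $P\subset Q$ with
$m_P>m_Q+2\omega_\lambda(g;Q)$ satisfies $|B\cap P|\ge|P|/2$. Summing over the
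maximal such cubes, we see that their union has measure at most
$2|B|\le2^{-n-1}|Q|$. This gives (\ref{cond}) with $2a$ in place of $a$, and
the claim follows.

\subsection{A comparison with the sparse proof}
A proof of Theorem \ref{cz} along the lines of \cite{La,L3,LO} has four steps:
\begin{enumerate}
\item a local weak type estimate for a truncated operator;
\item a selection of stopping cubes, leading to a recursive inequality;
\item the iteration of this inequality, which produces a sparse family;
\item an estimate of the sparse sum by duality, with maximal operators for
both $w$ and $\sigma$.
\end{enumerate}
We keep the first step, in the form (\ref{locT}). The second and third are
replaced by (\ref{fub}) and (\ref{point}). Each set $E_Q$ is defined without
reference to the others, and no disjointness or packing condition has to be
arranged. Of the fourth step there remain the maximal operator for $\sigma$
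and condition (iii), which is a pointwise form of the way $A_r$ is used in
\cite{L1}. The factor $F^{s-1}$ in (\ref{point}) does the work of the dual
function, and the maximal operator for $w$ is not needed.

When $\nu=1$ and $p=2$ we have $\theta=0$, and (iii) can be dropped too. What
is left is a proof of the $A_2$ theorem for $T^*$ from (i), (ii) and
(\ref{max}). The sparse approach does give something that ours does not,
namely a pointwise bound for the operator.

\end{document}
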